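\documentclass[11pt,twoside]{article}
\usepackage{amssymb,amsmath,amsfonts}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\e}{\varepsilon}
\newcommand{\p}{\partial}
\newcommand{\beq}{\begin{equation}}
\newcommand{\eeq}{\end{equation}}
\newcommand{\proof}{\noindent{\bf Proof}. }
\newcommand{\proofof}[1]{\medskip\noindent{\bf Proof of #1.} }
\newcommand{\step}[1]{\smallskip\noindent{\it #1.} }
\newcommand{\qed}{\hfill$\square$\par\medskip}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\title{Rare mutations limit of the time dependent dispersal\\ evolution model without convexity}
\author{Claude}
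\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent A population that diffuses in a heterogeneous habitat, at a rate coded by a mutating trait, is expected to evolve towards slower dispersal. Perthame and Souganidis proved this for steady states in the limit of rare mutations, and proposed a constrained Hamilton-Jacobi equation for the dynamics. Lam, Lou and Perthame justified that equation for one-dimensional traits under convexity assumptions.
\smallskip

\noindent We remove the convexity. In any dimension of space and of trait, the constrained equation has a unique global solution, whose dispersal rate decreases, possibly by jumps, to the lowest available value. We prove that this solution is the limit of the model for generic data, and for all data when dispersal is large. The convergence extends to arbitrarily long times, so the long time and rare mutations limits commute.
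\smallskip

\noindent The difficulty is that the fast ecological dynamics involves arbitrarily many competitors and has no comparison principle. We show that the two-species exclusion theorem is enough as long as three distinct dispersal rates are never dominant together, and that such triple ties are exceptional.
\end{abstract}

\section{The dynamics of dispersal evolution}
\label{sec:intro}

\paragraph{Selection of the slowest.}
In a habitat that varies in space but not in time, a rare mutant invades when it diffuses more slowly than the resident \cite{Hastings}. Dockery, Hutson, Mischaikow and Pernarowski \cite{DHMP} proved that the slower of two competitors always excludes the other, and conjectured that the slowest wins among any number of them. This has been proved when the rates cluster near two values \cite{CantrellLam} and when they are all large \cite{LamLou24}; see \cite{HeZhou} for a recent account. With three competitors there is no comparison principle. Moreover each species lives in an environment that the others make time dependent, and such an environment can favor fast dispersal \cite{HMP}.
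\smallskip

The Hamilton-Jacobi approach to adaptive dynamics \cite{DJMP,PB} lets the trait mutate continuously and describes the whole path of evolution. Perthame and Souganidis \cite{PS} applied it to dispersal and proved that steady states concentrate on the slowest trait; see also \cite{LamLou17,Lam17}. Their motivation was the time dependent problem, for which they gave a formal limit. That limit is the subject of this paper.

\paragraph{The model.}
The habitat $\Omega\subset\R^d$ is a smooth bounded domain. The trait space $\T$ is the torus $\R^k/\mathbb Z^k$ or the cube $[0,1]^k$, and $|\theta-\theta'|$ is the distance in $\T$. The density $n_\e(x,\theta,t)$ solves
\beq\label{model}
\begin{cases}
\e\p_t n_\e-D(\theta)\Delta_x n_\e-\e^2\Delta_\theta n_\e=n_\e\big(K(x)-\rho_\e(x,t)\big)\ \text{ in }\ \Omega\times\T\times(0,\infty),\\[1mm]
\rho_\e(x,t)=\displaystyle\int_\T n_\e(x,\theta,t)\,d\theta .
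\end{cases}
\eeq
All equations carry Neumann conditions on $\p\Omega$, and on $\p\T$ for the cube. Throughout we assume that
\[
K\in C^1(\bar\Omega)\text{ is positive and not constant},\qquad D\text{ is positive and Lipschitz continuous}.
\]
We write $K_m=\min K$, $K_M=\max K$, $D_m=\min D$ and $Z=\{D=D_m\}$, and we fix a compact interval $I\subset(0,\infty)$ that contains the range of $D$.

The initial data $n^0_\e\ge0$ are continuous and satisfy
\beq\label{A1}
\|n_\e^0\|_*:=\int_\T\max_x n^0_\e\,d\theta\le C_0,\qquad \iint n_\e^0\,dx\,d\theta\ge 1/C_0 .
\eeq
We also assume that, for an upper semicontinuous $u_0:\T\to[-\infty,0]$ with $\max u_0=0$,
\beq\label{A2}
\lim_{\e\to0}\ \e\ln\iint e^{f(\theta)/\e}\,n_\e^0\,dx\,d\theta=\max_\T\,(f+u_0)\qquad\text{for all }f\in C(\T).
\eeq
Equivalently, the initial trait distribution obeys a large deviation principle with rate $-u_0$ \cite[Sections 4.3, 4.4]{DZ}. This covers the usual data $c_\e e^{u_0/\e}$ with $u_0$ continuous. It also covers a population whose support shrinks to one trait $\theta_0$, for which $u_0=-\infty$ away from $\theta_0$. The parameter $\e$ may be restricted to a sequence.

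\paragraph{Formal derivation of the limit.}
A resident with dispersal rate $b$ settles at the positive solution $N_b$ of
\[
-b\Delta N_b=N_b(K-N_b)\ \text{ in }\Omega .
\]
A rare mutant with rate $a$ then grows at rate $-H(a,b)$, where $H(a,b)$ is the principal eigenvalue in
\beq\label{eigen}
-a\Delta\cN=\cN\,(K-N_b)+H(a,b)\,\cN\ \text{ in }\Omega,\qquad \cN>0 .
\eeq
Put $u_\e=\e\ln n_\e$. If at each time a single rate $b(t)$ is resident and the ecology is at equilibrium, then $u_\e$ should converge to a solution $u(\theta,t)$ of
\beq\label{HJ}
\p_tu-|\nabla_\theta u|^2=-H\big(D(\theta),b(t)\big),\qquad \max_\theta u(\theta,t)=0,\qquad u(\cdot,0)=u_0 .
\eeq
Both $u$ and $b$ are unknown. This is the system proposed in \cite[Section 6]{PS}, apart from a factor $D(\theta)$ printed there in front of the gradient term.

We work with the variational form of the viscosity solution. Given a function $\cH(a,t)$, set for $\gamma\in H^1([0,t];\T)$
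\beq\label{action}
J(\gamma)=u_0(\gamma(0))-\int_0^t\Big[\tfrac14|\dot\gamma(s)|^2+\cH\big(D(\gamma(s)),s\big)\Big]ds,\qquad u(\theta,t)=\max_{\gamma(t)=\theta}J(\gamma).
\eeq
A \emph{solution} of \eqref{HJ} is a pair $(u,b)$ such that $b:[0,\infty)\to I$ is measurable, $u$ is given by \eqref{action} with $\cH(a,t)=H(a,b(t))$, and $\max u(\cdot,t)=0$ for all $t$. The set of \emph{dominant traits} is $M(t)=\operatorname{argmax}u(\cdot,t)$.

The steady problem of \cite{PS} is $|\nabla u|^2=V$, with $V(\theta)=H(D(\theta),D_m)\ge0$. Its relevant solution is
\[
u_\infty(\theta)=-\inf\Big\{\int\sqrt{V(\gamma)}\,|\dot\gamma|\ :\ \gamma\text{ joins }Z\text{ to }\theta\Big\},
\]
which is continuous, vanishes on $Z$ and is negative elsewhere.

\paragraph{The mathematical results.}
The limit problem is well posed for all data.

\begin{theorem}\label{th:HJ}
Problem \eqref{HJ} has exactly one solution. After modification on a null set, $b$ is nonincreasing and right continuous, and
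\beq\label{bM}
b(t)=\min_{M(t)}D\quad(t\ge0),\qquad b(t^-)=\max_{M(t)}D\quad(t>0).
\eeq
There are a constant $C$ and a function $\omega(t)\to0$, both independent of $u_0$, such that for $t\ge1$
\[
b(t)-D_m\le C/t,\qquad u(\cdot,t)\le u_\infty+\omega(t).
\]
If $Z$ is a single point, then also $u(\cdot,t)\ge u_\infty-\omega(t)$.
\end{theorem}

Thus $D$ takes one value on $M(t)$, except at the jumps of $b$, where it takes at least two. We say that there is a \emph{triple tie} at time $t\ge0$ if $D$ takes three or more values on $M(t)$. We call it a \emph{$\beta$-tie} if three of these values differ pairwise by at least $\beta>0$. Our main result is the following.

\begin{theorem}\label{th:main}
There exist $\beta=\beta(\Omega,K,I)>0$ and $D_*=D_*(\Omega,K)$ with the following property. Assume \eqref{A1} and \eqref{A2}, and let $(u,b)$ solve \eqref{HJ}. Suppose either that this solution has no $\beta$-tie, or that $D_m\ge D_*$. Then, as $\e\to0$:
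\begin{itemize}
\item[(i)] $\e\ln n_\e\to u$ locally uniformly in $\bar\Omega\times\T\times(0,\infty)$.
\item[(ii)] If $t_\e\to t>0$ and $b$ is continuous at $t$, then $\rho_\e(\cdot,t_\e)\to N_{b(t)}$ uniformly, and $n_\e(\cdot,\cdot,t_\e)$ is exponentially small away from $M(t)\subset\{D=b(t)\}$. When $M(t)=\{\bar\theta(t)\}$, for instance when $D$ is injective, we have in the sense of measures
\[
n_\e(x,\theta,t_\e)\to N_{b(t)}(x)\,\delta\big(\theta-\bar\theta(t)\big).
\]
\item[(iii)] If $t_\e\to\infty$, at any rate, then $\rho_\e(\cdot,t_\e)\to N_{D_m}$ uniformly, and $n_\e(\cdot,\cdot,t_\e)$ is exponentially small away from $Z$. If $Z$ is a single point, the convergence in (i) is uniform for $t\ge1$.
\end{itemize}
\end{theorem}

It remains to see that ties are exceptional. Fix smooth functions $\zeta_i\ge0$ on $\T$, $i\in\mathbb N$, such that for each $\theta$ and each neighborhood $O$ of $\theta$, some $\zeta_i$ is positive at $\theta$ and supported in $O$. On the cube we take them with zero normal derivative. Call a set of functions \emph{thin} if it is covered by countably many sets, each of which is closed for uniform convergence and, for some $i$, meets every line parallel to $\zeta_i$ in a countable set. A thin set is meagre in $C^r$ for $1\le r\le\infty$. By Fubini's theorem, it is almost surely avoided by a convergent random series $f+\sum\xi_i\zeta_i$ with independent atomless coefficients.

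\begin{theorem}\label{th:generic}
\begin{itemize}
\item[(a)] Let $u_0$ have a single maximum point. The set of $D$ for which a triple tie occurs at some time is thin.
\item[(b)] Let $\T=[0,1]$, and let $D\in C^2$ satisfy $D'\ne0$ except possibly at its minimum point. Consider the data $u_0\in C^1$ with $u_0'(0)\ge0\ge u_0'(1)$, normalized by subtracting their maximum. The set of those for which a triple tie occurs at some time is thin.
\item[(c)] The absence of $\beta$-ties persists under uniformly small perturbations of $D$ and $u_0$.
\end{itemize}
Hence Theorem \ref{th:main} applies to an open dense set of $D\in C^r$ in case (a), to an open dense set of $u_0$ in case (b), and almost surely in both cases.
\end{theorem}

\paragraph{Biological interpretation and earlier work.}
The resident dispersal rate decreases all along evolution, not only in the end. It drifts by small mutations, and it jumps when a distant slower lineage, until then exponentially rare, takes over. Jumps are unavoidable when the population starts in a local minimum of $D$ that is not global (Section \ref{sec:conclusion}). Generically, only one new rate challenges the resident at a time. For this reason the conjecture of \cite{DHMP} is not needed, and we neither use it nor prove it.
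\smallskip

The closest result is due to Lam, Lou and Perthame \cite{LLP}. They prove (i) and (ii) on bounded time intervals when $\T$ is an interval, $\theta\mapsto H(D(\theta),b)$ is uniformly convex, and $u_0$ is smooth and uniformly concave. They also allow other data for which the limit is known to remain regular and free of jumps, and they leave the general case open. Since $H$ is concave in $a$, their convexity assumption excludes the basic model $D(\theta)=\theta$. It also excludes the periodic setting of \cite{PS}, which they reach only for data sharply concentrated near the minimum of $D$. Under their assumption $J$ is strictly concave, so $M(t)$ is a point and Theorem \ref{th:main} applies.
\smallskip

Several ideas are borrowed. Defining the Hamiltonian through a linear parabolic problem comes from \cite{LLP}. Champagnat and Henry \cite{CH} used the Feynman-Kac formula and Varadhan's lemma for models without space. Our uniqueness proof localizes the argument of Calvez and Lam \cite{CalvezLam}, whose monotonicity hypothesis we have only near $a=b$. The perturbation of two-species exclusion is in the spirit of \cite{CantrellLam}, and the case $D_m\ge D_*$ is in the spirit of \cite{LamLou24}. Simultaneous invasions are commonly excluded by assumption for finite trait spaces, as in \cite{CKS}.

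\paragraph{Organization of the paper.}
Section \ref{sec:rho} contains the estimates on $\rho_\e$. In Section \ref{sec:H} we show that every limit of $u_\e$ has the form \eqref{action}, with an effective Hamiltonian that is still unknown. Theorem \ref{th:HJ} is proved in Section \ref{sec:HJ}. In Section \ref{sec:limit} we deduce Theorem \ref{th:main} from two lemmata, which are proved in Section \ref{sec:proofs}. Theorem \ref{th:generic} is proved in Section \ref{sec:ties}. Section \ref{sec:conclusion} treats jumps and the canonical equation, and lists what remains open.

\section{Estimates on $\rho_\e$}
\label{sec:rho}

Problem \eqref{model} is locally well posed for continuous data, and the solution is global because $K-\rho_\e\le K_M$. Let $\Pi v$ be the mean of $v$ over $\Omega$, and let $P_\sigma$ be the Neumann heat semigroup of $\Omega$. For $\sigma\ge\min I$ its kernel lies between two positive constants. Moreover, for some $\mu>0$,
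\beq\label{heat}
\|\nabla P_\sigma v\|_\infty\le q(\sigma)\|v\|_\infty,\qquad q(\sigma)=C\sigma^{-1/2}e^{-\mu\sigma}.
\eeq
For a measurable $\alpha(t)\in I$, let $U^\alpha(t,s)$ be the evolution operator of
\beq\label{linear}
\e\p_t\phi=\alpha(t)\Delta\phi+(K-\rho_\e)\phi .
\eeq
By comparison, for $v\ge0$ and $\sigma=\e^{-1}\int_s^t\alpha$,
\beq\label{compare}
e^{-(t-s)\sup\rho_\e/\e}\,P_\sigma v\le U^\alpha(t,s)v\le e^{(t-s)K_M/\e}\,P_\sigma v ,
\eeq
where the supremum is over $\Omega\times[s,t]$.

Let $B$ be the stationary Brownian motion on $\T$ with generator $\e\Delta_\theta$, reflected in the case of the cube. It is reversible and $B_t$ is uniformly distributed. We regard \eqref{model} as a linear equation and condition its Feynman-Kac formula on the trait path. This gives
\beq\label{FK}
n_\e(\cdot,\theta,t)=\E\big[\,U^{D\circ B}(t,s)\,n_\e(\cdot,B_s,s)\ \big|\ B_t=\theta\,\big],\qquad 0\le s<t .
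\eeq

\begin{lemma}\label{lm:rho}
Assume \eqref{A1}. Then $n_\e(\cdot,\cdot,t)$ satisfies \eqref{A1} for all $t\ge0$, with a constant independent of $\e$ and $t$. There are also $C_1=C_1(\Omega,K,I)$ and $\tau_0=\tau_0(C_0,\Omega,K,I)$ such that
\[
\|\rho_\e(x,\e\tau)\|_{C^{1/2}(\bar\Omega\times[\tau_0,\infty))}\le C_1,\qquad \int_\Omega\rho_\e(x,\e\tau)\,dx\ge1/C_1\quad\text{for }\tau\ge\tau_0 .
\]
\end{lemma}

\proof Let $m(t)=\int\rho_\e\,dx$. Then
\[
\e m'=\int\rho_\e(K-\rho_\e)\le m\,(K_M-m/|\Omega|).
\]
So $m$ is bounded, and $m\le2K_M|\Omega|$ after a time $O(\e)$. From \eqref{FK} and \eqref{compare},
\[
\|n_\e(t)\|_*\le e^{K_M}C_0\quad(t\le\e),\qquad \|n_\e(t)\|_*\le C\,m(t-\e)\quad(t\ge\e).
\]
Hence $\|\rho_\e(t)\|_\infty\le\|n_\e(t)\|_*$ is bounded, and after a time $O(\e)$ the bound does not depend on $C_0$.

Next, $\e m'\ge-\|\rho_\e\|_\infty m$ gives $m(t-\e)\le Cm(t)$. Therefore $\|\rho_\e(t)\|_\infty\le Cm(t)$ and $\e m'\ge m(K_m-Cm)$ for $t\ge\e$. This bounds $m$ from below, again independently of $C_0$ after a time $O(\e)$.

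In the time variable $\sigma$, equation \eqref{linear} has unit diffusion and a bounded potential. By the $W^{2,1}_p$ estimates, $U^\alpha(s+\e\tau,s)v$ has norm at most $C\|v\|_\infty$ in $C^{1/2}(\bar\Omega\times[1,3])$, uniformly in $\alpha$. Integrating \eqref{FK} in $\theta$ gives the H\"older bound. \qed

Since $\rho_\e$ is bounded, \eqref{heat}, \eqref{compare} and Duhamel's formula give
\beq\label{harnack}
\max_x\phi(\cdot,t)+\max_x|\nabla\phi(\cdot,t)|\le C\min_x\phi(\cdot,t)
\eeq
for every positive solution of \eqref{linear} that started from a constant or has existed for a time $2\e$. The same holds for the backward equation. The constant does not depend on $\alpha$, and for times larger than $\tau_0\e$ it does not depend on $C_0$.

\section{The effective Hamiltonian}
\label{sec:H}

We use two classical facts. First, every nonzero nonnegative solution of $\p_\tau p=b\Delta p+p(K-p)$ converges uniformly to $N_b$ as $\tau\to\infty$ \cite{CC}. Second, if $a_1<a_2$, every positive solution of
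\beq\label{two}
\p_\tau p_i=a_i\Delta p_i+p_i(K-p_1-p_2),\qquad i=1,2,
\eeq
converges uniformly to $(N_{a_1},0)$; see \cite{DHMP}, or \cite[Section 1.1]{CantrellLam}.

\begin{lemma}\label{lm:H}
The function $H$ is smooth, and there is $c_0>0$ such that, for $a,b\in I$,
\[
H(b,b)=0,\qquad \p_aH(a,b)\ge c_0,\qquad \p_bH(b,b)\le-c_0 .
\]
\end{lemma}

\proof The operator $-b\Delta-K+2N_b$ is invertible and the principal eigenvalue is simple, so $N_b$ and $H$ are smooth in the parameters. For $a=b$ the eigenfunction is $N_b$, hence $H(b,b)=0$ and $\p_bH(b,b)=-\p_aH(b,b)$. Differentiating \eqref{eigen} gives $\p_aH=\int|\nabla\cN|^2/\int\cN^2$. If this vanished, $K-N_b$ would be constant. The constant would be zero because $\int N_b(K-N_b)=0$. Then $N_b$, and so $K$, would be constant. \qed

We do not yet know that $\rho_\e$ is close to an equilibrium. We therefore measure growth along the actual solution, by
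\[
F_\e(\alpha;s,t)=-\e\ln\Pi\big(U^\alpha(t,s)1\big).
\]
Let $\phi(r)=U^\alpha(r,s)1$, and let $\psi$ solve $-\e\p_r\psi=\alpha'\Delta\psi+(K-\rho_\e)\psi$ with $\psi(t)=1$. Then
\[
\e\frac{d}{dr}\int\phi\psi=-(\alpha-\alpha')\int\nabla\phi\cdot\nabla\psi,\qquad \int\psi(s)=\int U^{\alpha'}(t,s)1 .
\]
Dividing by $\int\phi\psi$ and integrating in $r$, we obtain the identity
\beq\label{identity}
F_\e(\alpha;s,t)-F_\e(\alpha';s,t)=\int_s^t(\alpha-\alpha')\,g_\e\,dr,\qquad g_\e(r)=\frac{\int\nabla\phi\cdot\nabla\psi\,dx}{\int\phi\psi\,dx}.
\eeq
By \eqref{harnack} we have $|g_\e|\le C_2$, where $C_2=C_2(\Omega,K,I)$ if $s\ge\tau_0\e$. By \eqref{compare} and \eqref{harnack},
\beq\label{additive}
|F_\e(\alpha;s,t)|\le C(t-s),\qquad |F_\e(\alpha;r,t)-F_\e(\alpha;r,s)-F_\e(\alpha;s,t)|\le C\e .
\eeq

Call $\cH(a,t)$ \emph{admissible} if it is bounded, measurable in $t$ and uniformly Lipschitz in $a$. For such $\cH$ the maxima in \eqref{action} are attained, and dynamic programming gives
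\beq\label{hopf}
\Big|\,u(\theta,t)-\max_y\Big[u(y,s)-\frac{|\theta-y|^2}{4(t-s)}\Big]\Big|\le C(t-s),\qquad 0\le s<t .
\eeq
So $u$ is finite and continuous for $t>0$, and upper semicontinuous up to $t=0$. In particular, if $\max u(\cdot,t)=0$ for all $t$, then $t\mapsto M(t)$ has a closed graph.

\begin{proposition}\label{prop:var}
Assume \eqref{A1} and \eqref{A2}. Every sequence $\e\to0$ has a subsequence along which, for some admissible $\cH$,
\[
F_\e(a;s,t)\to\int_s^t\cH(a,r)\,dr\qquad\text{for all }a\in I,\ 0\le s<t,
\]
and $u_\e\to u$ locally uniformly for $t>0$. Here $u$ is given by \eqref{action}, and $\max u(\cdot,t)=0$ for all $t$.
\end{proposition}

\proof By \eqref{identity} and \eqref{additive}, the functions $F_\e(a;0,t)$ converge locally uniformly along a subsequence, to some $A(a,t)$. Moreover $F_\e(a;s,t)\to A(a,t)-A(a,s)$, and this limit is bounded and Lipschitz in $a$, with constants $C(t-s)$. Hence $\cH=\p_tA$ is admissible. Using \eqref{additive} for step functions and then \eqref{identity}, we get
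\beq\label{Flimit}
F_\e(\alpha;0,t)\to\int_0^t\cH(\alpha(r),r)\,dr\qquad\text{for every continuous }\alpha .
\eeq

Let $w_\e=\int n_\e\,dx$ and $f\in C(\T)$. Apply \eqref{harnack} to the backward solution. It shows that, for $v\ge0$, the integral $\int U^\alpha(t,0)v$ lies within constant factors of $e^{-F_\e(\alpha;0,t)/\e}\int v$. So \eqref{FK} gives
\[
\e\ln\int e^{f/\e}w_\e(\cdot,t)\,d\theta=\e\ln\E\big[w_\e(B_0,0)\,e^{\Phi_\e(B)/\e}\big]+O(\e),
\]
where $\Phi_\e(\gamma)=f(\gamma(t))-F_\e(D\circ\gamma;0,t)$.

By \eqref{A2}, Schilder's theorem and the contraction principle \cite{DZ}, the law of $B$ weighted by $w_\e(B_0,0)$ satisfies a large deviation principle with good rate $-u_0(\gamma(0))+\frac14\int|\dot\gamma|^2$. The $\Phi_\e$ are uniformly bounded. They are equicontinuous by \eqref{identity} and converge pointwise by \eqref{Flimit}. Varadhan's lemma applies to such a family and yields
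\beq\label{laplace}
\e\ln\int e^{f/\e}w_\e(\cdot,t)\,d\theta\to\max_\T\big(f+u(\cdot,t)\big).
\eeq
Taking $f=0$ and using Lemma \ref{lm:rho} gives $\max u(\cdot,t)=0$.

Finally, let $(x_\e,\theta_\e,t_\e)\to(x,\theta,t)$ and fix $0<s<t$. By \eqref{FK} and \eqref{compare},
\[
u_\e(x_\e,\theta_\e,t_\e)=\e\ln\int G_\e(y)\,w_\e(y,s)\,dy+O(t-s)+O(\e),
\]
where $G_\e$ is the heat kernel of $\T$ at time $\e(t_\e-s)$ with pole $\theta_\e$. We have $\e\ln G_\e(y)\to-|\theta-y|^2/4(t-s)$ uniformly in $y$. By \eqref{laplace} and \eqref{hopf}, every limit point of $u_\e(x_\e,\theta_\e,t_\e)$ is within $C(t-s)$ of $u(\theta,t)$. Let $s\uparrow t$. \qed

\section{The constrained Hamilton-Jacobi equation}
\label{sec:HJ}

A path is called \emph{winning} on $[0,t]$ if it maximizes $J$ with both ends free. The endpoints of winning paths are exactly the points of $M(t)$. The next observation replaces convexity.

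\begin{lemma}\label{lm:order}
Let $\cH$ be admissible, with $\cH(\cdot,r)$ strictly increasing for a.e.\ $r\in(s,t)$. If $\gamma$ is winning on $[0,t]$, then
\[
D(\gamma(t))\le D(\gamma(r))\ \text{ for }r\in[s,t],\qquad D(\gamma(t))\le\min_{M(s)}D .
\]
\end{lemma}

\proof If the first claim fails, stop $\gamma$ at a time of $[s,t]$ where $D\circ\gamma$ is minimal, and rest there. This strictly increases $J$. If the second claim fails, follow a winning path on $[0,s]$ to a point where $D<D(\gamma(t))$, and rest there. By the first claim, this path has a strictly larger $J$ than $\gamma$. \qed

\proofof{Theorem \ref{th:HJ}}

\step{Step 1: existence}
Fix $\kappa>0$. We construct $u^\kappa$ by \eqref{action}, step by step, taking $b^\kappa=b_j:=\min_{M^\kappa(j\kappa)}D$ on $[j\kappa,(j+1)\kappa)$. Lemma \ref{lm:order} gives $b_{j+1}\le b_j$. Let $m_j=\max u^\kappa(\cdot,j\kappa)$. Resting at a dominant trait with rate $b_j$ shows that $m_{j+1}\ge m_j$. The first claim of Lemma \ref{lm:order} gives
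\[
m_{j+1}\le m_j-\kappa H(b_{j+1},b_j)\le m_j+C\kappa(b_j-b_{j+1}).
\]
Summing, we find $|\max u^\kappa(\cdot,t)|\le C\kappa$ for all $t$. By Helly's theorem, $b^\kappa\to b$ a.e.\ along a subsequence. Changing $b$ changes $J$ by at most $C$ times the $L^1(0,t)$ distance, so $b$ defines a solution.

\step{Step 2: structure}
Let $(u,b)$ be any solution, and put $\underline b(t)=\min_{M(t)}D$ and $\overline b(t)=\max_{M(t)}D$. Lemma \ref{lm:order} gives $\overline b(t)\le\underline b(s)$ for $s<t$. Since $M$ has a closed graph, $\underline b$ is right continuous and $\overline b(t)=\underline b(t^-)$.

Consider a path resting in $M(s)$ at rate $\underline b(s)$, and a winning path ending in $M(t)$ at rate $\underline b(t)$. The constraint and Lemma \ref{lm:order} give
\[
\int_s^tH\big(\underline b(s),b(r)\big)\,dr\ \ge\ 0\ \ge\ \int_s^tH\big(\underline b(t),b(r)\big)\,dr .
\]
Divide by $t-s$ and let $t\downarrow s$ at a Lebesgue point $s$ of $b$. We get $H(\underline b(s),b(s))=0$, that is $b(s)=\underline b(s)$. This proves \eqref{bM}.

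\step{Step 3: uniqueness}
Let two solutions $b_1,b_2$ agree on $[0,t_0)$, where $t_0\ge0$. By \eqref{bM} they have the same value $b_0$ at $t_0$. Put $W(t)=\int_{t_0}^t(b_1-b_2)$.

For $t>t_0$, let $\gamma$ be winning on $[0,t]$ for $b_1$. Its action is $0$ for $b_1$ and at most $0$ for $b_2$. Subtracting,
\[
\int_{t_0}^t\ell(s)W'(s)\,ds\ge0,\qquad \ell(s)=-\int_0^1\p_bH\big(D(\gamma(s)),\,\sigma b_1(s)+(1-\sigma)b_2(s)\big)\,d\sigma .
\]
The constraint gives $\int_{t_0}^t|\dot\gamma|^2\le C(t-t_0)$, so $\gamma$ has length at most $C(t-t_0)$ on $[t_0,t]$. As $t\downarrow t_0$, the quantities $b_1(t)$, $b_2(t)$ and $D(\gamma(t))$ tend to $b_0$. The $b_i$ are monotone. Hence, for $t\le t_0+r$ with $r$ small, Lemma \ref{lm:H} shows that $\ell\ge c_0/2$ on $(t_0,t)$ and that its total variation there is at most $c_0/4$.

An integration by parts gives $W(t)\ge-\frac12\sup_{[t_0,t]}|W|$. Exchanging the two solutions, $|W(t)|\le\frac12\sup_{[t_0,t]}|W|$ for all $t\le t_0+r$. So $W=0$ on $[t_0,t_0+r]$, and uniqueness follows. The argument applies equally to solutions on a bounded time interval.

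\step{Step 4: long times}
All bounds in this step are uniform in $u_0$. By \eqref{hopf}, $u\ge-C$ for $t\ge1$. Resting at $\theta\in Z$ after time $T$, and using $-H(D_m,b)\ge c_0(b-D_m)$, we get
\beq\label{tail}
c_0\int_T^\infty(b-D_m)\,dt\le-u(\theta,T).
\eeq
With $T=1$ and monotonicity, this gives $b(t)-D_m\le C/t$. Hence $M(T-1)$ approaches $Z$ as $T\to\infty$. A straight path of unit duration from $M(T-1)$ to the nearest point of $Z$ then shows that $\max_Zu(\cdot,T)\to0$. So the integral in \eqref{tail} tends to $0$. Consequently, on $[t/2,t]$ we may replace $H(D(\cdot),b(s))$ by $V$ in $J$, with an error $o(1)$ as $t\to\infty$.

Let $\gamma$ be optimal for $u(\theta,t)$. Since $u\ge-C$, we have $\int_{t/2}^tV(\gamma)\le C$. So $\gamma(s)$ is within $o(1)$ of $Z$ at some $s\in[t/2,t]$. The inequality $\frac14|\dot\gamma|^2+V\ge\sqrt V\,|\dot\gamma|$ on $[s,t]$ gives $u(\theta,t)\le u_\infty(\theta)+o(1)$.

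If $Z=\{\theta_m\}$, then $u(\theta_m,T)\to0$. Take a curve from $\theta_m$ to $\theta$ that nearly realizes $u_\infty(\theta)$, and run it at speed $2\sqrt{V+\eta}$. This takes a finite time and costs at most $\int\sqrt{V+\eta}\,|\dot\gamma|$. Letting $\eta\to0$, we get $\liminf_{t\to\infty}u(\theta,t)\ge u_\infty(\theta)$. This is uniform in $\theta$ by compactness, since \eqref{hopf} gives $u(\theta,t)\ge u(\theta',t-|\theta-\theta'|)-C|\theta-\theta'|$. \qed

\section{The rare mutations limit}
\label{sec:limit}

Theorem \ref{th:main} rests on the next two lemmata, whose proofs are postponed to Section \ref{sec:proofs}. The first one defines $\beta$ and $D_*$.

\begin{lemma}[Slow dispersal is favored]\label{lm:slow}
There exist $\beta=\beta(\Omega,K,I)>0$ and $D_*=D_*(\Omega,K)$ with the following property. Let $(u,\cH)$ be a limit as in Proposition \ref{prop:var}, and let $0<s<t$. If $u$ has no $\beta$-tie in $[s,t]$, or if $D_m\ge D_*$, then $\cH(\cdot,r)$ is strictly increasing for a.e.\ $r\in(s,t)$.
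\end{lemma}

Let $t_\e/\e\to\infty$. We say that the population \emph{concentrates} on a compact set $M\subset\T$ near $t_\e$ if, for every $R>0$ and every neighborhood $O$ of $M$,
\[
\sup\big\{n_\e(x,\theta,t):\ x\in\Omega,\ \theta\notin O,\ |t-t_\e|\le R\e\big\}\to0 .
\]
Along the subsequence of Proposition \ref{prop:var}, this holds with $M=M(t)$ whenever $t_\e\to t>0$.

\begin{lemma}[A single resident rate]\label{lm:one}
Suppose that the population concentrates on $M$ near $t_\e$, and that $D\equiv b$ on $M$. Then $\rho_\e(\cdot,t_\e)\to N_b$ uniformly, and $\p_tF_\e(a;0,t_\e)\to H(a,b)$ for all $a\in I$.
\end{lemma}

\proofof{Theorem \ref{th:main}}
Let $(\tilde u,\cH)$ be a limit given by Proposition \ref{prop:var}, with dominant set $\tilde M(t)$. Define
\[
T=\sup\big\{t\ge0:\ \cH(\cdot,s)=H(\cdot,b(s))\text{ for a.e. }s\in(0,t)\big\},
\]
and suppose that $T<\infty$. Then $\tilde u(\cdot,T)=u(\cdot,T)$. In the first case of the theorem, $\tilde u$ has no $\beta$-tie at $T$. Since $\tilde M$ has a closed graph, it has none in some interval $[T,T+r]$. So, in both cases, Lemma \ref{lm:slow} shows that $\cH(\cdot,t)$ is strictly increasing for a.e.\ $t\in(T,T+r)$.

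By Lemma \ref{lm:order}, $\max_{\tilde M(t)}D\le\min_{\tilde M(s)}D$ for $T\le s<t\le T+r$. Hence $D$ takes a single value $\tilde b(t)$ on $\tilde M(t)$, except for countably many $t$ in this interval. The derivatives $\p_tF_\e(a;0,t)$ are bounded. By Lemma \ref{lm:one} and dominated convergence, $\cH(\cdot,t)=H(\cdot,\tilde b(t))$ a.e.\ in $(T,T+r)$.

Thus $\tilde u$ solves \eqref{HJ} on $[0,T+r]$. Uniqueness gives $\tilde b=b$ a.e., which contradicts the definition of $T$. Therefore $\tilde u=u$ for every subsequence, and (i) is proved. Assertion (ii) follows from (i), \eqref{bM} and Lemma \ref{lm:one}.
\smallskip

To prove (iii) we restart the problem. For any times $s_\e\ge0$, the data $n_\e(\cdot,\cdot,s_\e)$ satisfy \eqref{A1}, by Lemma \ref{lm:rho}. The functionals of $f$ in \eqref{A2} are $1$-Lipschitz on the separable space $C(\T)$, so they converge along a subsequence. By Bryc's theorem \cite[Theorem 4.4.2]{DZ}, the restarted data then satisfy \eqref{A2} for some $\hat u_0$. Let $\hat u$ be the corresponding solution of \eqref{HJ}.

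Let $O=\{D>D_m+\beta\}$. By Theorem \ref{th:HJ}, there are $\kappa>0$ and $T\ge1$ such that every solution of \eqref{HJ} is at most $-2\kappa$ on $O\times[T,\infty)$. Call a time $s$ \emph{safe} if $u_\e(\cdot,\cdot,s)\le-\kappa$ on $\Omega\times O$.

If the times $s_\e$ are safe, the large deviation lower bound gives $\hat u_0\le-\kappa$ on the open set $O$. By Theorem \ref{th:HJ}, the dominant rates of $\hat u$ then stay in $[D_m,D_m+\beta]$. So $\hat u$ has no $\beta$-tie, and (i) applies to the restarted sequence. In particular $s_\e+T$ is safe for small $\e$ along the subsequence. Arguing by contradiction, we conclude that for all small $\e$, if $s$ is safe then so is $s+T$. By (i), all times in $[T,2T]$ are safe for small $\e$. Hence all times $s\ge T$ are safe.

Now let $t_\e\to\infty$, fix $S\ge1$, and restart at $s_\e=t_\e-S$. Along a subsequence, $u_\e(\cdot,\cdot,t_\e)\to\hat u(\cdot,S)\le u_\infty+\omega(S)$ uniformly. Since $S$ is arbitrary,
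\[
u_\e(\cdot,\cdot,t_\e)\le u_\infty+o(1)\quad\text{uniformly}.
\]
This holds for every sequence $t_\e\to\infty$. So the population concentrates on $Z$ near $t_\e$, and Lemma \ref{lm:one} gives $\rho_\e(\cdot,t_\e)\to N_{D_m}$.

If $Z$ is a point, the same argument gives $u_\e(\cdot,\cdot,t_\e)\to u_\infty$ uniformly. Together with (i) and $u(\cdot,t)\to u_\infty$, this is the uniform convergence for $t\ge1$. \qed

\section{The proofs of the two lemmata}
\label{sec:proofs}

We use the fast time $\tau$, and begin with a statement about the linear equation.

\begin{lemma}\label{lm:frozen}
For each $\eta>0$ there is $R=R(\eta,\Omega,K,I)\ge1$ with the following property. Let $a,a',b\in I$, and suppose that $|\rho-N_b|\le1/R$ in $\Omega\times[-R,R]$. Let $\phi,\psi$ be positive solutions there of
\[
\p_\tau\phi=a\Delta\phi+(K-\rho)\phi,\qquad -\p_\tau\psi=a'\Delta\psi+(K-\rho)\psi .
\]
Then, at $\tau=0$,
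\[
\Big|\frac{d}{d\tau}\ln\int\phi+H(a,b)\Big|\le\eta,\qquad \frac{\int\nabla\phi\cdot\nabla\psi}{\int\phi\psi}\ge\frac{c_0}2 .
\]
\end{lemma}

\proof Otherwise, take counterexamples with $R\to\infty$ and convergent $a,a',b$, normalized by $\int\phi=\int\psi=1$ at $\tau=0$. By \eqref{harnack} and the $W^{2,1}_p$ estimates, a subsequence converges locally uniformly, together with its gradients in $x$. The limits $\phi,\psi$ are positive solutions for all $\tau\in\R$, with $\rho=N_b$, and they satisfy \eqref{harnack}.

Let $\cN_a$ be the eigenfunction in \eqref{eigen}. The quantity $e^{H(a,b)\tau}\int\phi\,\cN_a$ is constant, so $e^{H(a,b)\tau}\phi$ is bounded by \eqref{harnack}. Its coefficients on the higher eigenfunctions must vanish, since otherwise they would be unbounded as $\tau\to-\infty$. Hence $\phi$ is a multiple of $e^{-H(a,b)\tau}\cN_a$. Likewise $\psi(\cdot,0)$ is a multiple of $\cN_{a'}$.

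Therefore $\frac{d}{d\tau}\ln\int\phi=\int(K-\rho)\phi/\int\phi$ tends to $-H(a,b)$. By \eqref{eigen}, the second quotient tends to $(H(a,b)-H(a',b))/(a-a')$, or to $\p_aH(a,b)$ if $a=a'$. This is at least $c_0$, a contradiction. \qed

Next we describe the fast limits. For $0\le\beta\le1$, let $\cP_\beta$ be the set of functions $\rho$ on $\bar\Omega\times\R$ that satisfy the two bounds of Lemma \ref{lm:rho} for all $\tau$, and can be written as $\rho=p_1+p_2$ with
\beq\label{approx}
p_i\ge0,\qquad \p_\tau p_i=\Delta(a_ip_i+r_i)+(K-\rho)p_i,\qquad a_i\in I,\qquad |r_i|\le C_1\beta .
\eeq
Here $p_i,r_i\in L^\infty$, and the equations are tested against smooth functions with compact support in $\tau$ and zero normal derivative.

Under local uniform convergence, $\cP_\beta$ is compact and invariant under the time shifts $S_\tau$, and $\bigcap_{\beta>0}\cP_\beta=\cP_0$. To see this, pass to weak-$*$ limits in $p_i$ and $r_i$. For $\beta=0$, testing with Neumann eigenfunctions gives Duhamel's formula, so $(p_1,p_2)$ is a classical solution of \eqref{two}. If $a_1=a_2$, or if one $p_i$ vanishes, then $\rho$ solves the logistic equation. The two facts recalled in Section \ref{sec:H} therefore give
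\beq\label{P0}
\text{every }\rho\in\cP_0\text{ converges uniformly to some }N_b,\ b\in I,\text{ as }\tau\to\infty .
\eeq

\begin{lemma}\label{lm:blow}
Suppose that the population concentrates on $M$ near $t_\e$, and that $D(M)$ does not contain three values that differ pairwise by at least $\beta$. Then every limit of $\rho_\e(x,t_\e+\e\tau)$ belongs to $\cP_\beta$.
\end{lemma}

\proof Let $a_1=\min_MD$ and $a_2=\max_MD$. The two open sets $\{|D-a_i|<\beta\}$ cover $M$. Choose smooth functions $\chi_i\ge0$ on $\T$, with zero normal derivative on the cube, such that $\chi_1+\chi_2=1$ and $\chi_i|D-a_i|\le\beta$ on $M$. Put
\[
p_i^\e=\int\chi_i\,n_\e\,d\theta,\qquad r_i^\e=\int\chi_i\,(D-a_i)\,n_\e\,d\theta .
\]
In the variable $\tau$, these satisfy the equation in \eqref{approx} up to the term $\e^2\int n_\e\Delta\chi_i\,d\theta$, which tends to $0$. By concentration, $|r_i^\e|\le C_1\beta+o(1)$ locally uniformly. Pass to weak-$*$ limits. \qed

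\proofof{Lemma \ref{lm:one}}
Repeat the last proof with $\chi_1=1$ and $a_1=b$. Then $r_1^\e\to0$, so every limit $\rho$ solves the logistic equation with rate $b$ for all $\tau\in\R$. By Lemma \ref{lm:rho} and \eqref{harnack}, it lies between two positive constants. Compare it with the solutions that start from these constants at time $-L$, and let $L\to\infty$. This gives $\rho\equiv N_b$. Hence $\rho_\e(x,t_\e+\e\tau)\to N_b$ locally uniformly, and Lemma \ref{lm:frozen} gives the limit of $\p_tF_\e$. \qed

\proofof{Lemma \ref{lm:slow}}
By \eqref{identity}, it suffices to prove the following for some $c>0$. For constant rates $a,a'\in I$, and for every subinterval of $[s,t]$, which we rename $[s,t]$,
\beq\label{goal}
\liminf_{\e\to0}\int_s^tg_\e(r)\,dr\ge c\,(t-s).
\eeq
Indeed, \eqref{goal} implies $\cH(a,r)-\cH(a',r)\ge c(a-a')$ for a.e.\ $r$ and all $a>a'$.

\step{Step 1: choice of $\beta$}
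Take $R$ from Lemma \ref{lm:frozen} with $\eta=1$. Define
\[
G(\rho)=\min_{b\in I}\ \max_{|\tau|\le R}\|\rho(\cdot,\tau)-N_b\|_\infty,\qquad \eta_0=\frac{c_0}{4R(c_0+C_2)} .
\]
We claim that there are $\beta,L>0$ such that
\beq\label{average}
\frac1L\int_0^LG(S_\tau\rho)\,d\tau\le\eta_0\qquad\text{for all }\rho\in\cP_\beta .
\eeq
If not, there are $\rho_j\in\cP_{1/j}$ that violate this inequality with $L=j$. The probability measures $j^{-1}\int_0^j\delta_{S_\tau\rho_j}\,d\tau$ on the compact set $\cP_1$ have a weak limit point $\nu$. It is shift invariant and supported in $\cP_0$, and $\int G\,d\nu\ge\eta_0$. But \eqref{P0} and dominated convergence give
\[
\int G\,d\nu=\int G\circ S_\tau\,d\nu\to0\quad\text{as }\tau\to\infty .
\]
This contradiction proves \eqref{average}. The number $\beta$ depends only on $\Omega$, $K$ and $I$.

\step{Step 2: no $\beta$-tie}
Let $G_\e(r)$ be the value of $G$ at the function $\rho_\e(x,r+\e\tau)$. For each $r\in[s,t]$, Lemma \ref{lm:blow} with $M=M(r)$ and \eqref{average} give
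\[
\limsup_{\e\to0}\frac1L\int_0^LG_\e(r+\e\tau)\,d\tau\le\eta_0 .
\]
The $G_\e$ are uniformly bounded. Integrating in $r$ and using Fatou's lemma, we get $\limsup\int_s^tG_\e\le\eta_0(t-s)$.

For $r\in[s+R\e,t-R\e]$, Lemma \ref{lm:frozen} gives $g_\e(r)\ge c_0/2$ whenever $G_\e(r)\le1/R$. Otherwise we still have $g_\e(r)\ge-C_2$. So on this interval
\[
g_\e\ge\frac{c_0}2-(c_0+C_2)R\,G_\e ,
\]
and \eqref{goal} follows with $c=c_0/4$.

\step{Step 3: large dispersal}
Let $D_m\ge1$. We may take $I=[D_m,\max D]$, since only these rates enter $J$. For positive times and small $\e$, the bound on $\|n_\e\|_*$ and the constant in \eqref{harnack} then depend only on $\Omega$ and $K$, as their proofs show. The same is true of all constants below.

Duhamel's formula over a time $\e$, together with \eqref{heat}, gives
\[
\|\nabla U^\alpha(r,r-\e)v\|_\infty\le C\Big(q(D_m)+\int_0^1q(D_m\tau)\,d\tau\Big)\|v\|_\infty\le\frac{C}{D_m}\|v\|_\infty .
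\]
By \eqref{FK}, the oscillation of $\rho_\e$ in $x$ is thus $O(1/D_m)$. For $r\in[s+2\e,t-2\e]$, the same holds for $\phi/\Pi\phi$ on $[r-\e,r]$. Hence, for $0\le\tau\le1$,
\[
\frac{\big((K-\rho_\e)\phi\big)(x,r-\e\tau)}{\Pi\phi(r)}=K(x)-\Pi\rho_\e(r-\e\tau)+O\big(\tau+1/D_m\big).
\]
We insert this in Duhamel's formula with the constant rate $a\ge D_m$. Since $\nabla P_\sigma$ annihilates constants,
\[
\frac{a\nabla\phi(r)}{\Pi\phi(r)}=a\int_0^1\nabla P_{a\tau}K\,d\tau+O(1/D_m)=\nabla Y+O(1/D_m),
\]
where $Y=\int_0^\infty P_\sigma(K-\Pi K)\,d\sigma$ solves $-\Delta Y=K-\Pi K$. The same formula holds for $\psi$, with $a'$ in place of $a$. Therefore
\[
aa'g_\e(r)=\Pi|\nabla Y|^2+O(1/D_m).
\]
Since $K$ is not constant, $\nabla Y\not\equiv0$. This gives \eqref{goal} when $D_m\ge D_*(\Omega,K)$. \qed

\section{Triple ties are exceptional}
\label{sec:ties}

This section concerns only the limit problem \eqref{HJ}. The idea is to help the slowest challenger in a tie by a perturbation that does not change the past, so that it arrives strictly first.

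\begin{lemma}[Stability]\label{lm:stable}
Let $D_j\to D$ and $f_j\to0$ uniformly, and let $t_j\to t$. Let $\gamma_j$ be winning on $[0,t_j]$ for the data $(D_j,u_0+f_j)$, normalized by $\max(u_0+f_j)=0$. Then a subsequence of the $\gamma_j$, extended by constants, converges uniformly to a winning path on $[0,t]$ for $(D,u_0)$.
\end{lemma}

\proof By Helly's theorem, $b_j$ converges a.e.\ along a subsequence. The actions then converge uniformly over all paths on bounded time intervals. So the limit is a solution for $(D,u_0)$, and it equals $b$ by uniqueness. The $\gamma_j$ are bounded in $H^1$ and have zero action. Since $J$ is upper semicontinuous and at most $0$, their limit has zero action. \qed

We consider two kinds of lines of data. In case (a) they are $(D-\eta\zeta,u_0)$, and in case (b) they are $(D,u_0+\eta\zeta)$. Here $\zeta$ is one of the $\zeta_i$. The \emph{trace} of a path is its range in case (a), and its starting point in case (b). A path \emph{avoids} $\zeta$ if its trace misses $\operatorname{supp}\zeta$. It \emph{feels} $\zeta$ if $\zeta$ is positive at some point of its trace.

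For $c>0$, let $E(\zeta,c)$ be the set of data for which there is $t>0$ such that:
\begin{itemize}
\item[(1)] for all $s\le t$, every winning path on $[0,s]$ that ends in $\{D\ge c\}$ avoids $\zeta$;
\item[(2)] $D$ takes two different values larger than $c$ on $M(t)$;
\item[(3)] some winning path on $[0,t]$ ends in $\{D<c\}$ and feels $\zeta$.
\end{itemize}
By \eqref{bM} we then have $b(t)<c<b(t^-)$, so $t$ is unique.

\begin{lemma}[Breaking a tie]\label{lm:break}
The set $E(\zeta,c)$ is thin.
\end{lemma}

\proof By Lemma \ref{lm:stable}, condition (1) is open in the pair formed by the data and $t$. Conditions (2) and (3) are countable unions of closed conditions. So $E(\zeta,c)$ is a countable union of closed sets. It remains to see that it meets each line in a countable set.

Let $\eta<\eta'$ both give data in $E(\zeta,c)$, with solutions $b,b'$ and times $t,t'$. In case (b), condition (1) with $s=0$ shows that the maximum of the initial datum is attained outside $\operatorname{supp}\zeta$. So the normalizing constant is the same for $\eta$ and $\eta'$. For a given function $b$, the action of a path is then nondecreasing in $\eta$. It is constant if the path avoids $\zeta$, and strictly increasing if the path feels $\zeta$.

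For $s<t'$, the winning paths for $\eta'$ end in $\{D>c\}$, and so they avoid $\zeta$. It follows that $b'$ also solves the problem with parameter $\eta$ on $[0,t')$. By uniqueness, $b=b'$ on $[0,t')$, and hence $t'\le t$.

If $t'=t$, the path given by (3) for $\eta$ would have positive action for $\eta'$, which is impossible. So $t'<t$. The two paths given by (2) for $\eta'$ avoid $\zeta$. They are therefore winning for $\eta$ as well, with the same two final rates. Hence $t'$ is a jump time of $b$.

Thus $\eta'\mapsto t'$ is strictly decreasing, and for $\eta'>\eta$ it takes values in the countable set of jumps of $b$. Every exceptional parameter has only countably many exceptional parameters to its right. So the exceptional set is countable. \qed

\proofof{Theorem \ref{th:generic}}
Suppose that there is a triple tie at a time $t>0$. Choose $\theta_1,\theta_2,\theta_3\in M(t)$ and a rational $c$ with
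\[
D(\theta_1)<c<D(\theta_2)<D(\theta_3).
\]
Let $\gamma_1$ be a winning path that ends at $\theta_1$. In view of Lemma \ref{lm:break}, it is enough to find $i$ such that (1) holds for $\zeta_i$ and $\gamma_1$ feels $\zeta_i$.

\step{Case (a)}
There is no tie at $t=0$. Choose $\zeta_i$ positive at $\theta_1$ and supported in $\{D<c\}$. By Lemma \ref{lm:order}, a winning path that ends in $\{D\ge c\}$ stays in that set. So (1) holds, and $\gamma_1$ feels $\zeta_i$.

\step{Case (b)}
We first dispose of $t=0$. The data whose maximum is attained both in $\{\zeta_i\ge1/m\}$ and in $\{\zeta_i=0\}$ form a closed set, which meets each line parallel to $\zeta_i$ at most once. Hence the data with two maximum points form a thin set.

Now let $t>0$. The starting points of the winning paths considered in (1) form a compact set, by Lemma \ref{lm:stable}. It suffices to show that $y=\gamma_1(0)$ is not in this set, since we can then choose $\zeta_i$ positive at $y$ and supported outside it.

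Suppose that $\gamma$ is winning on $[0,s]$, with $s\le t$, $\gamma(0)=y$ and $D(\gamma(s))\ge c$. Let $\theta_m$ be the minimum point of $D$. A winning path that starts at $\theta_m$ is constant, so $y\ne\theta_m$. By symmetry we may assume $y>\theta_m$.

Replacing a path from $y$ by $r\mapsto\max(\theta_m,\min_{[0,r]}\gamma)$ strictly increases $J$, unless it leaves the path unchanged. So $\gamma$ and $\gamma_1$ are nonincreasing, and $\gamma(s)>\gamma_1(t)\ge\theta_m$.

We next exclude $y=1$. Consider the variation $\gamma_1-\eta z$, where $z(r)=(1-r/\kappa)_+$ and $\kappa,\eta>0$ are small. The derivative of $J$ at $\eta=0$ is
\[
-u_0'(1)+\int_0^t\p_aH\,D'(\gamma_1)\,z\,dr+\frac12\int_0^t\dot\gamma_1\dot z\,dr>0,
\]
which is impossible for a winning path. Hence $\theta_m<y<1$.

As long as they stay above $\theta_m$, both paths solve the Euler-Lagrange problem
\[
\ddot\gamma=2\,\p_aH\big(D(\gamma),b(r)\big)\,D'(\gamma)>0,\qquad \gamma(0)=y,\qquad \dot\gamma(0)=-2u_0'(y).
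\]
The right side is Lipschitz in $\gamma$, so $\gamma_1=\gamma$ on $[0,s]$. In particular $s<t$. The free end condition for $\gamma$ gives $\dot\gamma_1(s)=0$. When $s=0$ this holds because $y$ is an interior maximum of $u_0$. Since $\ddot\gamma_1>0$, the path $\gamma_1$ increases just after $s$, a contradiction.

\step{Assertion (c)}
Suppose that data converging to $(D,u_0)$ have $\beta$-ties at times $t_j$. If $t_j>0$, then $b_j(t_j^-)\ge\min D_j+2\beta$. The constant in the bound $b(t)-D_m\le C/t$ depends only on $\Omega$, $K$, $I$ and $\T$, so the $t_j$ are bounded. By Lemma \ref{lm:stable}, $(D,u_0)$ has a $\beta$-tie.

For the last sentence of the theorem, take data without triple ties. They are dense by Baire's theorem, and they occur almost surely. Choose $I$ with the range of $D$ in its interior, and apply (c) with $\beta=\beta(\Omega,K,I)$. \qed

\section{Conclusion and perspectives}
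\label{sec:conclusion}

\paragraph{Conclusion.}
For generic data, the parabolic problem of \cite{PS} converges to the constrained Hamilton-Jacobi equation, through all jumps of the resident rate and for all times. When $D$ has a single minimum point, the limits $\e\to0$ and $t\to\infty$ lead to the state $N_{D_m}(x)\,\delta(\theta-\theta_m)$ in whatever way they are taken. We end with two complements, valid for the solution of \eqref{HJ} with or without ties, and with the open cases.

\paragraph{Jumps do occur.}
Suppose that $M(0)=\{\theta_0\}$, where $\theta_0$ is a strict local minimum of $D$ and $b_0=D(\theta_0)>D_m$. By Theorem \ref{th:HJ}, the time $t_1=\sup\{t:b(t)=b_0\}$ is finite. For $t>t_1$, the set $M(t)$ lies in $\{D<b_0\}$, which is at a positive distance from $\theta_0$. So $M(t_1)$ contains a point $\theta_1\ne\theta_0$ with $D(\theta_1)\le b_0$, and $t_1>0$.

If $D(\theta_1)=b_0$, then $H\ge0$ along a winning path to $\theta_1$, by Lemma \ref{lm:order}. This path would be constant, with $u_0(\theta_1)=0$, which is false. Hence $b$ jumps at $t_1$.

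\paragraph{The canonical equation.}
Formally, the dominant trait obeys $D^2_\theta u\;\dot{\bar\theta}=\nabla_\theta H$. Giving this a meaning when $u$ is not smooth was raised as a problem in \cite{PS}. Its component in the direction of motion always holds, in the following sense.

\begin{proposition}
Let $\bar\theta(s)\in M(s)$ be any selection. At every $t>0$ where $b$ is differentiable, and so for a.e.\ $t$,
\[
\lim_{s\downarrow t}\frac{2\,u(\bar\theta(s),t)}{(s-t)^2}=\p_aH\big(b(t),b(t)\big)\,b'(t).
\]
\end{proposition}

\proof Let $\kappa=s-t\le t$ and $\theta=\bar\theta(s)$. Let $\gamma$ be winning on $[0,s]$ and end at $\theta$. Comparing it with the path stopped at time $t-\kappa$ gives
\[
\int_{t-\kappa}^s|\dot\gamma|^2\le C\kappa^{3/2}\Big(\int_{t-\kappa}^s|\dot\gamma|^2\Big)^{1/2}.
\]
So this integral is $O(\kappa^3)$, and $|\gamma-\theta|=O(\kappa^2)$ on $[t-\kappa,s]$. Modify $\gamma$ so that it goes straight to $\theta$ during $[t-\kappa,t]$ and then rests. This changes $J$ by $O(\kappa^3)$. Together with $u(\theta,s)\le0$, it gives
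\[
u(\theta,t)=\int_t^sH\big(D(\theta),b(r)\big)\,dr+O(\kappa^3).
\]
By \eqref{bM}, $D(\theta)=b(t)+\kappa b'(t)+o(\kappa)$. The claim follows by expanding $H$ near the diagonal. \qed

For instance, let $D(\theta)=\theta$ on an interval of positive numbers, so that $\bar\theta=b$. At a.e.\ time with $\dot{\bar\theta}\ne0$, the one-sided curvature
\[
u_{\theta\theta}=\lim_{s\downarrow t}\frac{2\,u(\bar\theta(s),t)}{(\bar\theta(s)-\bar\theta(t))^2}
\]
exists, and $u_{\theta\theta}\,\dot{\bar\theta}=\p_\theta H$.

\paragraph{What is not proved.}
Unless $D_m\ge D_*$, we claim nothing about the limit of \eqref{model} after a $\beta$-tie. There the fast dynamics is a true competition between three or more dispersal rates, which is the problem posed in \cite{DHMP}. For a fixed $D$ with several wells, Theorem \ref{th:generic} does not say that generic initial data avoid ties, since in that case we perturb $D$. Finally, when several dominant traits share the resident rate, as can happen for symmetric data, we identify that rate and the total density but not how the population is divided among these traits.

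\end{document}
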